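\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Mean}{\mathbb{E}}

\title[A short solution to Erd\H{o}s's problem on $w_1(n)$]
{A short solution to Erd\H{o}s's problem on the values of $w_1(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $w(n)=w_1(n)$ be the sum of $n/p^{\alpha}$ over the prime powers $p^{\alpha}\parallel n$,
and let $V(x)$ count the distinct values of $w(n)$ with $n\leq x$. Erd\H{o}s asked in 1980
whether $V(x)=o(x)$, and Campbell recently showed that, on the contrary,
$\liminf_{x\to\infty}V(x)/x>0$. We give a simpler proof. It keeps Campbell's second-moment
framework, but replaces his averaging estimates with a tail bound for one greatest common
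divisor and a first-moment bound for one sum over prime divisors. The only results on the
distribution of primes that we assume are those of Chebyshev and Mertens.
\end{abstract}

\maketitle

\section{Introduction and background}
For a positive integer $n$ and a real number $x\geq1$, put
\begin{equation}\label{definew}
 w(n)=\sum_{p^{\alpha}\parallel n}\frac{n}{p^{\alpha}}
 \qquad\text{and}\qquad
 V(x)=\bigl|\{w(n):1\leq n\leq x\}\bigr|,
\end{equation}
so that $w(1)=0$. Erd\H{o}s \cite{Erdos}, who wrote $w_1$ for $w$, asked whether $V(x)=o(x)$;
see also \cite[p.~64]{Guy}. Campbell \cite[Theorem~1]{Campbell} answered the question by
proving that $V(x)\gg x$. His proof, which is the only earlier one known to us, rests on a
series of mean-value estimates for multiplicative weights. We prove the same theorem without
them.

The framework that we use is not new. Bounding a set of values from below by the
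Cauchy--Schwarz inequality and a sieve estimate for prime pairs goes back to Romanoff
\cite{Romanoff}. Luca and Pomerance \cite{LucaPomerance} applied this method to the sum of
proper divisors, working with integers that have three prime factors in prescribed ranges and
with congruences for those primes. From \cite{Campbell} we take the use of integers $n=etrp$,
where $e\equiv2\pmod4$ and $t<r<p$ are primes, the elementary facts in Lemma~\ref{lemw}, and
the integer $H$ in \eqref{defineH}, including its nonvanishing and its expression as a
quadratic in $t$. Our contribution lies in the averaging that follows the sieve, which is the
main difficulty of the problem.

\subsection{Brief outline}
We construct $\gg x$ integers $ap\leq x$, with $a=etr$, among which $w(ap)=w(bq)$ has only
$O(x)$ solutions. For fixed $a\neq b$, the sieve bounds the number of prime pairs $(p,q)$ by a
constant times
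\[
 \frac{x}{ab(\log x)^2}\,G\,(\log J)^2.
\]
Here $G=\gcd(w(a),w(b),a-b)$, and $J-2$ is the sum of $\ell^{-1/2}$ over the small primes
$\ell$ dividing $w(a)w(b)(a-b)$. It remains to show that $G(\log J)^2$ has bounded mean when
$a$ and $b$ are chosen at random. Two observations do this.

First, $J$ is a sum over primes, so its mean is bounded by considering one prime and one
linear congruence at a time (Lemma~\ref{lemJ}). Second, the event $G=h$ imposes two linear
congruences and one quadratic congruence on three independent primes, so its probability is
smaller than $h^{-2}$ by a power of $h$ (Lemma~\ref{lemG}). Our ranges are chosen so that this
holds for every $h$, even when $h$ exceeds those primes.

These observations remove the need for the weights $\mathcal B_{\beta,K}$ of \cite{Campbell},
their averages over polynomial values, and the two estimates for gcd sums
\cite[Lemmas 4, 6, 7, and 9]{Campbell}. They also remove the computations of polynomial
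contents, the H\"older step, and the separate count of the pairs with $H=0$. One short sieve
lemma, proved in full, serves both for prime pairs and in place of the Brun--Titchmarsh
inequality.

\section{Preliminaries}
Throughout, $x$ is a sufficiently large real number and
\[
 Y=x^{1/100}.
\]
The constants implied by $O$, $\ll$, $\gg$, and $\asymp$ are absolute. The letter $\ell$
always denotes a prime, and $\tau(h)$ is the number of positive divisors of $h$. Note that
$\sum_h\tau(h)h^{-\sigma}=\zeta(\sigma)^2$ is finite for $\sigma>1$.

We use the estimates of Chebyshev and Mertens \cite[Section~2.2]{MontgomeryVaughan}: there is a
constant $B$ such that, for $v\geq2$,
\begin{gather}
 \pi(v)\gg\frac{v}{\log v},\label{Chebyshev}\\
 \sum_{\ell\leq v}\frac{\log\ell}{\ell}=\log v+O(1),
 \qquad
 \sum_{\ell\leq v}\frac1\ell=\log\log v+B+O\Bigl(\frac1{\log v}\Bigr).\label{Mertens}
\end{gather}

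\section{Main construction}
The first lemma collects all that we need to know about $w$.

\begin{lemma}\label{lemw}
Let $n$ be a positive integer. Then $\gcd(n,w(n))=1$ and $w(n)\leq n^2$. If
$n\equiv2\pmod4$, then $w(n)\geq n/2$. If $p$ is a prime not dividing $n$, then
$w(np)=p\,w(n)+n$.
\end{lemma}

\begin{proof}
A prime factor of $n$ divides all but exactly one of the terms of the sum in \eqref{definew}.
That sum has at most $n$ terms, each at most $n$, and $n/2$ is among them when
$n\equiv2\pmod4$. Passing from $n$ to $np$ multiplies each term by $p$ and adds the term $n$.
\end{proof}

\subsection{The $J$-function}
For an integer $D$, possibly zero, define
\[
 J(D)=2+\sum_{\substack{\ell\leq Y\\ \ell\mid D}}\frac1{\sqrt\ell}.
\]
If $\ell>J(D)^2$, then $1/\ell<1/(J(D)\sqrt\ell)$. Hence \eqref{Mertens} gives
\begin{equation}\label{splitJ}
 \sum_{\substack{\ell\leq Y\\ \ell\mid D}}\frac1\ell
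 \leq\sum_{\ell\leq J(D)^2}\frac1\ell+1
 =\log\log J(D)+O(1).
\end{equation}
This splitting adapts the usual proof that $n/\varphi(n)\ll\log\log n$. It shows that little
is lost if a sieve ignores the primes dividing $D$.

Apart from its formulation in terms of $J$, the next lemma is the classical upper bound sieve
of Selberg \cite{Selberg}. We include a proof by orthogonality (compare \cite{Motohashi}), and
we claim no novelty for its steps.

\begin{lemma}\label{lemsieve}
Let $\kappa\in\{1,2\}$, let $D$ be an integer, and let $I$ be an interval of length $N\geq Y$.
Suppose that $\kappa$ distinct residue classes are forbidden modulo each prime $\ell\leq Y$
not dividing $D$. Then the number $S$ of integers in $I$ that lie in no forbidden class
satisfies
\[
 S\ll N\Bigl(\frac{\log J(D)}{\log Y}\Bigr)^{\kappa}.
\]
\end{lemma}

\begin{proof}
Let $z=Y^{1/4}$, and let $Q$ be the product of the primes $\ell\nmid D$ with
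$5\leq\ell\leq Y^{1/20}$. For $\ell\mid Q$, put $g(\ell)=\kappa/(\ell-\kappa)$, and let
$\psi_\ell(j)$ be $-1$ if $j$ is forbidden modulo $\ell$ and $g(\ell)$ otherwise. Then
$|\psi_\ell|\leq1$, and over a period $\psi_\ell$ has mean $0$ and mean square $g(\ell)$. For
$m\mid Q$, put $g(m)=\prod_{\ell\mid m}g(\ell)$ and $\psi_m=\prod_{\ell\mid m}\psi_\ell$.

By the Chinese remainder theorem, $\psi_m\psi_{m'}$ has mean $g(m)$ if $m=m'$ and mean $0$
otherwise. It has period $mm'$, so its sum over the integers of $I$ is $N$ times its mean,
plus $O(mm')$. Each $j$ counted by $S$ has $\psi_m(j)=g(m)$ for all $m$. So, with
$M=\sum_{m\mid Q,\,m\leq z}g(m)\geq1$, we have
\[
 SM^2\leq\sum_{j\in I}\Biggl(\sum_{\substack{m\mid Q\\ m\leq z}}\psi_m(j)\Biggr)^2
 =NM+O(z^4)\ll NM.
\]
Thus $S\ll N/M$.

We compare $M$ with the complete sum
$M^*=\sum_{m\mid Q}g(m)=\prod_{\ell\mid Q}(1-\kappa/\ell)^{-1}$. The multiples of a prime
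$\ell\mid Q$ contribute the fraction $g(\ell)/(1+g(\ell))=\kappa/\ell$ of $M^*$. So, by
\eqref{Mertens},
\[
 \frac1{M^*}\sum_{m\mid Q}g(m)\log m=\sum_{\ell\mid Q}\frac{\kappa\log\ell}{\ell}
 \leq\frac{\log Y}{10}+O(1)\leq\frac{\log z}{2}.
\]
The terms with $m>z$ therefore make up at most half of $M^*$. Using \eqref{Mertens} and
\eqref{splitJ}, we conclude that
\[
 2M\geq M^*\geq\exp\Biggl(\kappa\sum_{\ell\mid Q}\frac1\ell\Biggr)
 \gg\Bigl(\frac{\log Y}{\log J(D)}\Bigr)^{\kappa}.\qedhere
\]
\end{proof}

\subsection{Counting pairs with equal values}
Let $\mathcal A$ be the set of products $a=etr$ in which $t$ and $r$ are prime and
\[
 1\leq e\leq Y,\qquad e\equiv2\pmod4,\qquad Y^3<t\leq Y^4,\qquad Y^{19}<r\leq Y^{20}.
\]
Each $a\in\mathcal A$ has only one such factorization, and it satisfies $a\leq Y^{25}$ and
$a\equiv2\pmod4$. Over these ranges $\sum1/e\asymp\log Y$, while $\sum1/t\asymp1$ and
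$\sum1/r\asymp1$ by \eqref{Mertens}. Hence
\begin{equation}\label{mass}
 Z:=\sum_{a\in\mathcal A}\frac1a\asymp\log Y.
\end{equation}

Choose $a=etr$ and $b=fus$ from $\mathcal A$ at random, giving the pair $(a,b)$ the
probability $1/(Z^2ab)$. The six factors $e,t,r,f,u,s$ are then independent, and each takes
its values with probability proportional to their reciprocals. We write $\Prob$ and $\Mean$
for probability and expectation.

\begin{lemma}\label{lemclass}
For every integer $k\geq1$ and every integer $\rho$,
\[
 \Prob(t\equiv\rho\bmod k)\ll\frac{\log2k}{k}+\frac1{Y^{3}},
 \qquad
 \Prob(r\equiv\rho\bmod k)\ll\frac{\log2k}{k}+\frac1{Y^{19}}.
\]
\end{lemma}

\begin{proof}
Let $U$ be $Y^3$ or $Y^{19}$. It suffices to bound the sum of the reciprocals of the primes
$\rho+kj$ in $(U,UY]$. Cover this range by $O(\log Y)$ intervals $(v,2v]$, where
$v=U,2U,4U,\ldots$. In each of them, $j$ runs through an interval of length $v/k$.

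If $k>Y$, we count all $j$. Each interval contributes at most $1/k+1/v$, and the total is
$\ll(\log k)/k+1/U$. If $k\leq Y$, then $v/k\geq Y$, and $j$ must avoid one class modulo each
prime $\ell\leq Y$ not dividing $k$. Since $J(k)\leq2k$, Lemma~\ref{lemsieve} shows that each
interval contributes $\ll(\log2k)/(k\log Y)$, and the total is $\ll(\log 2k)/k$.
\end{proof}

Write $c=et$ and $d=fu$, so that $a=cr$, $b=ds$, and $c,d\leq Y^5$. By Lemma~\ref{lemw}, the
integer $w(a)=r\,w(c)+c$ is coprime to both $c$ and $w(c)$. So, for given $h\geq1$ and $c$,
\begin{equation}\label{oneclass}
 h\mid w(a)\quad\Longrightarrow\quad
 \gcd(h,c\,w(c))=1\ \text{ and }\ r\equiv-c\,w(c)^{-1}\pmod h.
\end{equation}
The same holds with $b,d,s$ in place of $a,c,r$. We now define
\[
 D=w(a)w(b)(a-b),\qquad J=J(D),\qquad G=\gcd(w(a),w(b),a-b),
\]
except that we set $G=1$ when $a=b$.

\begin{lemma}\label{lemJ}
We have $\Mean J\ll1$.
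\end{lemma}

\begin{proof}
Let $\ell\leq Y$. By \eqref{oneclass} and Lemma~\ref{lemclass}, each of the events
$\ell\mid w(a)$ and $\ell\mid w(b)$ has probability $\ll(\log\ell)/\ell$. If $\ell\mid a-b$,
then either $\ell\mid e$, which has probability $\ll1/\ell$, or else $\ell\nmid c$ and
$r\equiv bc^{-1}\pmod\ell$, to which Lemma~\ref{lemclass} again applies. Hence
\[
 \Mean J=2+\sum_{\ell\leq Y}\frac{\Prob(\ell\mid D)}{\sqrt\ell}
 \ll1+\sum_{\ell}\frac{\log\ell}{\ell^{3/2}}\ll1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemG}
For every integer $h\geq1$, we have $\Prob(G=h)\ll\tau(h)\,h^{-41/20}$.
\end{lemma}

\begin{proof}
Put
\begin{equation}\label{defineH}
 H=c^2w(d)-d^2w(c).
\end{equation}
From $c\,w(a)=a\,w(c)+c^2$ and $d\,w(b)=b\,w(d)+d^2$, we obtain
\[
 H=c\,w(d)w(a)-d\,w(c)w(b)-w(c)w(d)(a-b),
\]
so $G\mid H$. If $c\neq d$, then $w(c)/c^2$ and $w(d)/d^2$ are reduced fractions in $[0,1]$
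with different denominators, so $0<|H|\leq c^2d^2\leq Y^{20}$. If $c=d$ and $r\neq s$, then
$G$ divides $c(r-s)$ and is coprime to $c$, so $G\leq|r-s|$. Thus $G\leq Y^{20}$ in all cases,
and we may assume that $Y\geq h^{1/20}$.

Condition on $c$ and $d$. By \eqref{oneclass}, the event $G=h$ confines each of $r$ and $s$ to
one class modulo $h$. By Lemma~\ref{lemclass}, its conditional probability is
\[
 \ll\Bigl(\frac{\log2h}{h}+\frac1{Y^{19}}\Bigr)^2\ll h^{-38/20},
\]
and it is zero unless $h\mid H$ and $\gcd(h,e\,w(d))=1$. So it suffices to fix $e$ and $d$
with $\gcd(h,e\,w(d))=1$, and to show that $h\mid H$ with probability $\ll\tau(h)h^{-3/20}$ as
$t$ varies.

Since $w(c)=t\,w(e)+e$, we have
\[
 H=e^2w(d)\,t^2-d^2w(e)\,t-d^2e.
\]
The leading coefficient of this quadratic in $t$ is invertible modulo $h$. If the quadratic
has no root modulo $h$, there is nothing to prove. Otherwise, dividing by the linear factor
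given by one root, we find integers $t_1$ and $t_2$, independent of $t$, such that
$H\equiv e^2w(d)(t-t_1)(t-t_2)\pmod h$. Then $h\mid H$ implies that
\[
 h\leq\gcd(h,t-t_1)\gcd(h,t-t_2).
\]
So $t\equiv t_1$ or $t\equiv t_2$ modulo some divisor $k\geq\sqrt h$ of $h$. There are at most
$2\tau(h)$ such congruences, and by Lemma~\ref{lemclass} each has probability
\[
 \ll\frac{\log2k}{k}+\frac1{Y^3}\ll h^{-3/20}.\qedhere
\]
\end{proof}

\begin{theorem}[Campbell]\label{maintheorem}
For some absolute constants $c_0>0$ and $x_0\geq1$, we have $V(x)\geq c_0x$ whenever
$x\geq x_0$. In particular, $\liminf_{x\to\infty}V(x)/x>0$, and $V(x)\neq o(x)$.
\end{theorem}

\begin{proof}
Let $\mathcal N$ be the set of integers $ap$ with $a\in\mathcal A$, $p$ prime, and
$Y^{20}<p\leq x/a$. Here $p$ is the largest prime factor of $ap$, so these products are
distinct. Since $x/a\geq Y^{75}$, the estimates \eqref{Chebyshev} and \eqref{mass} give
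\[
 |\mathcal N|\gg\sum_{a\in\mathcal A}\frac{x}{a\log x}\gg x.
\]
Let $K$ be the number of pairs $(ap,bq)\in\mathcal N^2$ with $w(ap)=w(bq)$. The
Cauchy--Schwarz inequality gives $|\mathcal N|^2\leq V(x)K$, so it is enough to prove that
$K\ll x$.

By Lemma~\ref{lemw}, the equation $w(ap)=w(bq)$ says that
\begin{equation}\label{linear}
 w(a)\,p-w(b)\,q=b-a.
\end{equation}
If $a=b$, then $p=q$, and there are $|\mathcal N|\leq x$ such pairs. Now fix $a\neq b$, and
suppose that \eqref{linear} has an integer solution $(p_0,q_0)$. Then $\gcd(w(a),w(b))$
divides $b-a$ and hence equals $G$. The integer solutions of \eqref{linear} are therefore
\[
 p=p_0+\frac{w(b)}{G}\,j,\qquad q=q_0+\frac{w(a)}{G}\,j\qquad(j\in\mathbb Z).
\]
Since $w(b)\geq b/2$, the condition $0<p\leq x/a$ places $j$ in an interval of length
$2xG/(ab)$, and this length exceeds $Y$.

Let $\ell\leq Y$ be a prime not dividing $D$. Each of the conditions $\ell\mid p$ and
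$\ell\mid q$ defines one class of $j$ modulo $\ell$. The two classes are distinct by
\eqref{linear}, because $\ell\nmid b-a$, and $j$ avoids both when $p$ and $q$ are primes
exceeding $Y$. By Lemma~\ref{lemsieve} with $\kappa=2$, the pair $(a,b)$ contributes
\[
 \ll\frac{x}{ab(\log Y)^2}\,G\,(\log J)^2
\]
to $K$. Summing over $a\neq b$ and using \eqref{mass}, we obtain
\[
 K\ll x+x\,\Mean\bigl[G(\log J)^2\bigr].
\]

If $J\leq G^2$, then $G(\log J)^2\leq4G(\log G)^2$. Otherwise,
$G(\log J)^2\leq\sqrt J(\log J)^2\ll J$. Lemmas~\ref{lemJ} and~\ref{lemG} now give
\[
 \Mean\bigl[G(\log J)^2\bigr]\ll\Mean J+\Mean\bigl[G(\log G)^2\bigr]
 \ll1+\sum_{h=1}^{\infty}\frac{\tau(h)(\log h)^2}{h^{21/20}}\ll1.
\]
Hence $K\ll x$, and the theorem follows.
\end{proof}

\section{Conclusion}
The proof is unchanged if $e$ is restricted to a subset of its range on which
$\sum1/e\gg\log Y$. In particular, we may take $e$ squarefree, so that $w$ assumes $\gg x$
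values on the squarefree integers up to $x$. On those integers $w$ agrees with the arithmetic
derivative, for which the analogue of Theorem~\ref{maintheorem} therefore also holds. We have
not computed a value of $c_0$, and our argument does not address the question, raised in
\cite{Campbell}, of whether $V(x)/x$ tends to a limit.

\subsection*{AI disclosure}
This paper was written by Claude, an AI model. Its proofs use no computation, and they have not
been refereed or machine-checked.

\begin{thebibliography}{9}

\bibitem{Campbell}
J.~M. Campbell, On a problem due to Erd\H{o}s concerning $w_1(n)$, preprint (2026),
arXiv:2611.07617.

\bibitem{Erdos}
P.~Erd\H{o}s, article in \emph{Congress.\ Numer.} (1980), as cited in \cite{Campbell}.

\bibitem{Guy}
R.~K. Guy, \emph{Unsolved Problems in Number Theory}, 2nd ed., Springer, New York, 1994.

\bibitem{LucaPomerance}
F.~Luca and C.~Pomerance, The range of the sum-of-proper-divisors function,
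\emph{Acta Arith.} \textbf{168} (2015), 187--199.

\bibitem{MontgomeryVaughan}
H.~L. Montgomery and R.~C. Vaughan, \emph{Multiplicative Number Theory I: Classical Theory},
Cambridge University Press, Cambridge, 2007.

\bibitem{Motohashi}
Y.~Motohashi, A note on the large sieve.\ II, \emph{Proc.\ Japan Acad.\ Ser.\ A}
\textbf{53} (1977), 122--124.

\bibitem{Romanoff}
N.~P. Romanoff, \"Uber einige S\"atze der additiven Zahlentheorie, \emph{Math.\ Ann.}
\textbf{109} (1934), 668--678.

\bibitem{Selberg}
A.~Selberg, On an elementary method in the theory of primes,
\emph{Norske Vid.\ Selsk.\ Forh., Trondhjem} \textbf{19} (1947), 64--67.

\end{thebibliography}

\end{document}
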